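\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{note}[lemma]{Note}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\begin{document}
\title{Growth of simple vertex algebras\\ and\\
equidimensionality of associated varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For a simple, finitely strongly generated vertex operator algebra of CFT
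type, the fibres of the singular support over the points of the associated
variety are shown to have one and the same rate of growth, namely the
effective central charge. This bounds the dimension of every irreducible
component from below. The equidimensionality conjecture of Arakawa and Moreau
follows for classically free algebras whose associated scheme is generically
reduced, or has generic multiplicities at most four. Classical freeness may
be replaced by a condition on the symplectic leaves of a single component.
The conjecture is not proved in general.
\end{abstract}

\section*{Introduction}

Let $V$ be a finitely strongly generated vertex operator algebra of CFT type.
Zhu's quotient $R=V/C_2(V)$ is then a finitely generated Poisson algebra
(\cite{Zhu}). Its spectrum $\tilde X$ is the {\it associated scheme\/} of
$V$, and the underlying reduced scheme $X$ is the {\it associated variety\/}
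(\cite{A1}). The algebra $V$ is $C_2$-cofinite exactly when $X$ is a point.

Simplicity of $V$ is expected to restrict $X$ in the way that primitivity of
an ideal in an enveloping algebra restricts its associated variety. In
particular, Arakawa and Moreau conjectured that $X$ is equidimensional
whenever $V$ is simple (\cite[Conjecture 1]{AM1}). The evidence comes from
families in which $X$ can be computed. These include affine vertex algebras
at admissible levels (\cite{A2}), the examples of \cite{AM1} and \cite{AM2},
and, recently, affine vertex algebras of type A at all levels
(\cite{TypeA}). A conjectural formula for rational levels in every type is
given in \cite{SYZ}. We are not aware of an earlier result in the literature
which compares the dimensions of two components for a general simple $V$.

We compare them here through a number which does not depend on the component.
Put
\[
 \gamma(V)=\frac{6}{\pi^2}\limsup_{t\downarrow0}\ t\log\sum_n(\dim V_n)e^{-tn}.
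\]
This is the effective central charge of $V$. Let $S$ be the commutative
algebra attached to Li's filtration of $V$, whose spectrum is the {\it
singular support}. It is an algebra over $R$, so it has a graded fibre $S(x)$
at each point $x$ of $X$. Our first result, Theorem \ref{T:fibre}, says that
\[
 \gamma(S(x))=\gamma(V)\qquad\hbox{for every $x\in X$}
\]
if $V$ is simple. Neither self-duality nor a conformal vector is needed.

Let $Y$ be an irreducible component of $X$. Denote by $m(Y)$ the length and
by $e(Y)$ the embedding dimension of the local ring of $\tilde X$ at the
generic point of $Y$. At a general point of $Y$, the directions along $Y$
contribute at most $\dim Y$ to the growth of the fibre, and we estimate the
contribution of the nilpotent directions in terms of $m(Y)$ and $e(Y)$. This
yields a lower bound for $\dim Y$, valid for every simple $V$ (Theorem
\ref{T:lower}).

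Now suppose that one of the following holds.
\begin{enumerate}[\rm(a)]
\item The singular support and the arc space of $X$ agree as topological
spaces. This is the case if $V$ is classically free.
\item At some smooth point of a component of $X$ of maximal dimension, the
tangent space is spanned by Hamiltonian vectors and the Euler vector.
\end{enumerate}
Then we prove that every component $Y$ with $m(Y)\le4$ or $e(Y)\le1$
satisfies
\[
 \dim Y=\dim X=\lfloor\gamma(V)\rfloor .
\]
For the remaining components, $\dim X-\dim Y$ is less than $e(Y)$ and is at
most $\frac3{\pi^2}(\log^2(m(Y)-1)+2)$ (Theorem \ref{T:main}). The variety
$X$ may have infinitely many symplectic leaves.

This falls short of the conjecture in two respects. We do not know whether
the inequality $\dim X\le\gamma(V)$, for which (a) or (b) is used, always
holds. We also do not exclude a component of smaller dimension with
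$m(Y)\ge5$ and $e(Y)\ge2$.

The closest earlier work in method is that of Dong, Gao, Ren and Zhu
\cite{DGRZ}. They attach a simple M\"obius vertex algebra to each $x\in X$
and compare its character with that of $V$, in order to derive
$C_2$-cofiniteness from the finite-dimensionality of Zhu's algebra. The idea
of carrying the nondegeneracy of vacuum expectation values from the origin to
an arbitrary point of $X$ is theirs. We apply it to the singular support,
with direct proofs.

The paper has two parts. Part I concerns growth. Section 1 shows that the
growth of a commutative algebra with boundedly many generators in each degree
is carried by monomials with few factors, and Section 2 proves the constancy
of $\gamma(S(x))$. Part II concerns dimensions. We estimate arc algebras of
finite-dimensional local algebras in Section 3 and draw the consequences for
$X$ in Section 4.

\part{Growth of the singular support}

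\section{Growth of graded spaces}

\subsection{Preliminaries}

The ground field is $\CC$. Let $M=\bigoplus_{n\ge0}M_n$ be a nonzero graded
space with finite-dimensional homogeneous subspaces. We write $q=e^{-t}$ with
$t>0$, and set $H_M=\sum_n(\dim M_n)q^n$ and
$M_{\le s}=\bigoplus_{n\le s}M_n$.

\begin{definition}
The {\it growth\/} of $M$ is
$\gamma(M)=\frac6{\pi^2}\limsup_{t\downarrow0}t\log H_M$. We also put
$\kappa(M)=\limsup_{n\to\infty}n^{-1/2}\log\dim M_{\le n}$.
\end{definition}

Since $t\log\prod_{k\ge1}(1-q^k)^{-1}$ tends to $\pi^2/6$, a polynomial
algebra with $d$ generators in each positive degree has growth $d$.

\begin{lemma}\label{L:kappa}
We have $\gamma(M)=3\kappa(M)^2/2\pi^2$.
\end{lemma}
\begin{proof}
Put $g=\pi^2\gamma(M)/6$. If $g'>g$, take $t=\sqrt{g'/n}$ in the inequality
$\dim M_{\le n}\le e^{tn}H_M$. This gives $\kappa(M)\le2\sqrt{g'}$.
Conversely, let $\kappa'>\kappa(M)$ and $0<\theta<1$. There is a constant $C$
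with
\[
 \dim M_n\le Ce^{\kappa'\sqrt n}\le Ce^{\theta tn+\kappa'^2/(4\theta t)}.
\]
Hence $H_M\le Ce^{\kappa'^2/(4\theta t)}(1-e^{-(1-\theta)t})^{-1}$ and
$g\le\kappa'^2/4\theta$.
\end{proof}

\subsection{Short monomials}

Let $A$ be a nonzero graded quotient of the polynomial algebra in variables
$y_{i,k}$ of degree $k$, where $1\le i\le r$ and $k\ge1$. In particular
$\kappa(A)$ is finite. For $0<\eps<1$, let $A(n,\eps)$ be the span of the
monomials of degree at most $n$ which have at most $\eps n$ factors.

\begin{lemma}\label{L:short}
We have $\limsup_{n\to\infty}n^{-1/2}\log\dim A(n,\eps)=\kappa(A)$.
\end{lemma}
\begin{proof}
Choose a monomial order refining the degree. The monomials which are not
leading monomials of relations form a basis of $A$, and every divisor of such
a basis monomial is again one.

Consider a basis monomial of degree at most $n$ with more than $\eps n$
factors. At most $\eps n/2$ of the factors have $k>2/\eps$, so more than
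$\eps n/2$ of them have $k\le2/\eps$. There are at most $(n+1)^{2r/\eps}$
possibilities for the product of the latter. The product of the former is a
basis monomial of degree at most $(1-\eps/2)n$. Therefore
\[
 \dim A_{\le n}\le\dim A(n,\eps)+(n+1)^{2r/\eps}\dim A_{\le(1-\eps/2)n}.
\]
If $\kappa'$ is the upper limit in the statement, we obtain
\[
 0\le\kappa'\le\kappa(A)\le\max\bigl(\kappa',\sqrt{1-\eps/2}\,\kappa(A)\bigr),
\]
and hence $\kappa'=\kappa(A)$.
\end{proof}

\section{Fibres of the singular support}

\subsection{Li's filtration}

From now on $V=\bigoplus_{n\ge0}V_n$ is a graded vertex algebra with
$V_0=\CC\vac$. Thus, if $u$ has weight $\Delta(u)$, the mode $u_{(j)}$ raises
the weight by $\Delta(u)-j-1$. We assume that $V$ is strongly generated by
homogeneous vectors $a^1,\ldots,a^r$ of positive weights
$\Delta_1,\ldots,\Delta_r$, and we fix an upper bound $\Delta$ for these
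weights. A conformal vector is assumed only where it is mentioned. We will
often use the commutator formula
\begin{equation}\label{E:comm}
 [v_{(j)},u_{(n)}]=\sum_{s\ge0}\binom js(v_{(s)}u)_{(j+n-s)}.
\end{equation}

Let $F^p$ be the span of the vectors
$u^1_{(-1-k_1)}\cdots u^l_{(-1-k_l)}\vac$ with $u^i\in V$, $k_i\ge0$ and
$\sum k_i\ge p$. The following facts are proved in \cite{Li}. We have $F^p=V$
for $p\le0$ and $F^1=C_2(V)$, and
\begin{equation}\label{E:Li}
 u_{(j)}F^p\subset F^{p-j-1}\quad(j\in\ZZ),\qquad
 u_{(j)}F^p\subset F^{p-j}\quad(j\ge0).
\end{equation}
The space $S=\bigoplus_{p\ge0}S_p$, where $S_p=F^p/F^{p+1}$, is a commutative
algebra with a derivation $\partial$ of degree one induced by the translation
operator $T$. It is generated by $R=S_0$ as a differential algebra. If
$\bar u$ is the class of $u$ in $R$ and $k\ge0$, then $u_{(-1-k)}$ induces on
$S$ the multiplication by
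\[
 u_k=\partial^k\bar u/k!.
\]
The Poisson bracket of $R$ is $\{\bar v,\bar u\}=\overline{v_{(0)}u}$. The
algebra $S$ also inherits the grading by weight, and its subspace of weight
$n$ has the same dimension as $V_n$.

A point of $X$ will mean a closed point. We regard a point $x$, with maximal
ideal $\mm_x\subset R$, as a linear function on $V$. It satisfies
\begin{equation}\label{E:point}
 x(\vac)=1,\qquad x(F^1)=0,\qquad x(u_{(-1)}v)=x(u)x(v).
\end{equation}
The projection onto $V_0$ defines a point $o$, the origin.

\begin{definition}
The {\it fibre\/} at $x$ is the algebra $S(x)=S/\mm_xS$, graded by
$S(x)_p=S_p/\mm_xS_p$.
\end{definition}

The fibre is generated by the elements $a^i_k$ with $k\ge1$. Hence Lemma
\ref{L:short} applies to it.

\begin{proposition}\label{P:easy}
For every $x\in X$ we have $\gamma(S(x))\le\gamma(V)$.
\end{proposition}
\begin{proof}
Monomials in the $a^i_k$ which are linearly independent in $S(x)$ are
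linearly independent in $S$. A monomial of degree at most $n$ with at most
$\eps n$ factors has weight at most $(1+\Delta\eps)n$. By Lemma
\ref{L:short}, $\kappa(S(x))\le\sqrt{1+\Delta\eps}\,\kappa(V)$. Let $\eps$
tend to zero and use Lemma \ref{L:kappa}.
\end{proof}

\subsection{The restricted dual of a simple vertex algebra}

A {\it word\/} is a finite, possibly empty, product of modes of homogeneous
vectors of $V$. If $W$ is a word, then $o\circ W$ is a homogeneous element of
the restricted dual $V'=\bigoplus_nV_n^*$.

\begin{lemma}\label{L:span}
If $V$ is simple, then the functions $o\circ W$ span $V'$.
\end{lemma}
\begin{proof}
Let $N$ be their common kernel. It is a graded subspace which is stable under
all modes and does not contain $\vac$. Since $o\circ T=0$ and
$[T,u_{(j)}]=-ju_{(j-1)}$, it is also stable under $T$. Thus $N$ is a proper
ideal, so $N=0$. The assertion follows because each $V_n$ is
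finite-dimensional.
\end{proof}

Put $a^i[k]=a^i_{(\Delta_i-1+k)}$. This operator lowers the weight by $k$.
Let $\mathcal W(n,\eps)$ be the set of words
\[
 a^{i_1}[k_1]\cdots a^{i_l}[k_l],\qquad
 k_1,\ldots,k_l\ge1,\quad k_1+\cdots+k_l\le n,\quad l\le\eps n.
\]
For $x\in X$, let $N_x(n,\eps)$ be the dimension of the span of the functions
$x\circ W$ with $W\in\mathcal W(n,\eps)$.

\begin{proposition}\label{P:words}
If $V$ is simple, then for every $x\in X$ and $0<\eps<1$ we have
\[
 \limsup_{n\to\infty}n^{-1/2}\log N_x(n,\eps)\ge\kappa(V).
\]
\end{proposition}
\begin{proof}
We first treat the origin. Let $G_p\subset V'$ be the span of the functions
$o\circ a^{i_1}[k_1]\cdots a^{i_l}[k_l]$ with arbitrary integers $k_s$ and
$\Delta_{i_1}+\cdots+\Delta_{i_l}\le p$. We claim that
\begin{equation}\label{E:G}
 G_p\circ u_{(j)}\subset G_{p+n}\qquad(u\in V_n,\ j\in\ZZ).
\end{equation}
By strong generation, $u$ is a combination of monomials in negative modes of
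generators applied to $\vac$, in which the weights of the generators add up
to at most $n$. It is enough to show that a mode of such a monomial raises
$p$ by at most this sum. This follows by induction on the length of the
monomial from
\[
 (a_{(m)}b)_{(j)}=\sum_{s\ge0}(-1)^s\binom ms
 \bigl(a_{(m-s)}b_{(j+s)}-(-1)^mb_{(m+j-s)}a_{(s)}\bigr).
\]
Indeed, after composition with a homogeneous element of $V'$, all terms are
functions on a single weight space, and only finitely many are nonzero.

By (\ref{E:G}) and Lemma \ref{L:span}, the spaces $G_p$ exhaust $V'$. The
operator $a^i[k]$ induces an operator $y_{i,k}$ on $A=\gr^GV'$ which raises
$p$ by $\Delta_i$. Since $a^i_{(s)}a^{i'}$ has weight less than
$\Delta_i+\Delta_{i'}$ for $s\ge0$, these operators commute by (\ref{E:comm})
and (\ref{E:G}). They generate $A$ from the class of $o$. Moreover
$o\circ a^i[k]=0$ for $k\le0$: for $k<0$ this holds by weight, and for $k=0$
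it holds because $a^i[0]\vac=0$. Thus $A$ is a quotient of the polynomial
algebra in the $y_{i,k}$ with $k\ge1$, and $\dim A_n=\dim V_n$.

Choose a basis of $A(n,\eps)$ consisting of monomials, and lift it to words
$W_\alpha\in\mathcal W(n,\eps)$. The functions $o\circ W_\alpha$ are linearly
independent, because their symbols are.

Now let $x$ be arbitrary. If $W_\alpha$ lowers the weight by $m$, then
$x\circ W_\alpha$ vanishes on $V_{\le m-1}$ and agrees with $o\circ W_\alpha$
on $V_m$. A nontrivial relation among the $x\circ W_\alpha$, restricted to
$V_m$ for the least $m$ which occurs in it, would therefore give one among
the $o\circ W_\alpha$. Hence $N_x(n,\eps)\ge\dim A(n,\eps)$, and Lemma
\ref{L:short} completes the proof.
\end{proof}

\begin{note}
The last step is a form of the inequality between the ranks of the pairings
$(a,b)\mapsto x(a_{(n)}b)$ at $x$ and at the origin which is used in
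\cite{DGRZ}.
\end{note}

\subsection{Functions supported at a point}

Fix $x\in X$. Define the {\it order\/} of a word
$u^1_{(j_1)}\cdots u^l_{(j_l)}$ to be $\sum_s(j_s+1)$. For $c\in\ZZ$, let
$\Phi_c$ be the span of the functions $x\circ W$ with $W$ of order at most
$c$.

\begin{lemma}\label{L:order}
The elements of\/ $\Phi_c$ vanish on $F^{c+1}$. In particular $\Phi_c=0$ for
$c<0$. If $x(u)=0$, then $\Phi_c\circ u_{(-1)}\subset\Phi_{c-1}$.
\end{lemma}
\begin{proof}
By (\ref{E:Li}), a word $W$ of order at most $c$ maps $F^{c+1}$ into $F^1$.
This proves the first two assertions. If $x(u)=0$, then $x\circ u_{(-1)}=0$
by (\ref{E:point}), so that $x\circ Wu_{(-1)}=x\circ[W,u_{(-1)}]$. By
(\ref{E:comm}), the commutator of a factor $v_{(j)}$ with $u_{(-1)}$ is a
combination of modes of index at most $j-1$. Hence $[W,u_{(-1)}]$ is a
combination of words of order at most $c-1$.
\end{proof}

\begin{proposition}\label{P:Phi}
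For $c\ge0$ we have $\dim\Phi_c\le(c+1)^r\dim S(x)_{\le c}$.
\end{proposition}
\begin{proof}
Let $\Phi_c^p$ be the subspace of functions which vanish on $F^{p+1}$. Then
\[
 0=\Phi_c^{-1}\subset\Phi_c^0\subset\cdots\subset\Phi_c^c=\Phi_c,
\]
and restriction to $F^p$ embeds $\Phi_c^p/\Phi_c^{p-1}$ into the dual of
$S_p$. By Lemma \ref{L:order}, an element of $\Phi_c$ becomes zero when it is
composed with $c+1$ operators $u_{(-1)}$ such that $x(u)=0$. Hence the image
of the embedding vanishes on $\mm_x^{c+1}S_p$. By Nakayama's lemma,
\[
 \dim S_p/\mm_x^{c+1}S_p\le\dim(R/\mm_x^{c+1})\cdot\dim S(x)_p.
\]
Since $R$ has $r$ generators, the first factor on the right is at most
$(c+1)^r$.
\end{proof}

\subsection{Constancy of the growth}

We can now prove the main result of Part I.

\begin{theorem}\label{T:fibre}
If $V$ is simple, then $\gamma(S(x))=\gamma(V)$ for every $x\in X$.
\end{theorem}
\begin{proof}
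The mode $a^i[k]$ has order $k+\Delta_i$. Hence the words in
$\mathcal W(n,\eps)$ have order at most $c=\lfloor(1+\Delta\eps)n\rfloor$,
and Proposition \ref{P:Phi} gives
\[
 N_x(n,\eps)\le(c+1)^r\dim S(x)_{\le c}.
\]
By Proposition \ref{P:words}, $\kappa(V)\le\sqrt{1+\Delta\eps}\,\kappa(S(x))$.
As $\eps$ is arbitrary, $\gamma(V)\le\gamma(S(x))$. The opposite inequality is
Proposition \ref{P:easy}.
\end{proof}

\part{Dimensions of the components}

\section{Arc algebras of finite-dimensional local algebras}

For a commutative algebra $B$, let $JB$ be its {\it arc algebra}, that is,
the universal commutative differential algebra generated by $B$. It is graded
by the number of derivatives. For $y\in B$, put $y_k=\partial^ky/k!$ and
$y(z)=\sum_{k\ge0}y_kz^k$. The Leibniz rule reads
\begin{equation}\label{E:current}
 y(z)y'(z)=(yy')(z).
\end{equation}
In this section $B$ is a finite-dimensional local algebra with maximal ideal
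$E$. If $E=0$, then $JB=\CC$ and $\gamma(JB)=0$.

\subsection{A bound by the number of generators}

\begin{proposition}\label{P:emb}
If $\dim B\le m$ and $E$ is generated by $e$ elements, then
$\gamma(JB)\le e(1-1/m)$.
\end{proposition}
\begin{proof}
The $m$-th power of each generator is zero. Hence $JB$ is a quotient of the
$e$-th tensor power of $J(\CC[y]/(y^m))$. In the latter algebra, the
coefficient of $z^{mk}$ in $y(z)^m=0$ expresses $y_k^m$ through monomials
$y_{k_1}\cdots y_{k_m}$ with $\sum k_s=mk$ and $\sum k_s^2>mk^2$. Substituting
this into a monomial preserves its degree and its number of factors, and
increases the sum of the squares of the indices. The substitutions therefore
terminate, and the monomials in which every $y_k$ occurs fewer than $m$ times
span the algebra. Thus
\[
 H_{JB}\le\Bigl(m\prod_{k\ge1}\frac{1-q^{mk}}{1-q^k}\Bigr)^e,
\]
which gives the assertion.
\end{proof}

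\subsection{A bound by the dimension}

\begin{proposition}\label{P:length}
If $\dim B\le4$, then $\gamma(JB)<1$. If $\dim B\le m$ with $m\ge2$, then
\[
 \gamma(JB)\le\frac3{\pi^2}\bigl(\log^2(m-1)+2\bigr).
\]
\end{proposition}
\begin{proof}
Put $l=\dim E$. Filter $JB$ by the number of factors $y_k$ with $y\in E$. By
(\ref{E:current}), the relations $y(z)y'(z)=0$ hold in the associated graded
algebra for all $y,y'\in E$.

Let $\varphi$ be a linear function on its subspace with $n$ factors and
degree $p$. It is determined by the polynomials
\[
 \varphi\bigl(y^1(z_1)\cdots y^n(z_n)\bigr),\qquad y^1,\ldots,y^n\in E.
\]
Together they form a symmetric element of $(E^*[z])^{\otimes n}$ of degree
$p$ which vanishes whenever two of the variables coincide. Such an element is
the product of $\prod_{i<j}(z_i-z_j)$ and an antisymmetric element. Therefore
\[
 H_{JB}\le\sum_{n\ge0}q^{n(n-1)/2}f_n(q),\qquad\hbox{where}\quad
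 \sum_{n\ge0}f_n(q)w^n=\prod_{k\ge0}(1+wq^k)^l.
\]
Let $0<w\le1$ and $b=-\log w$. For all $n$ we have
$w^{-n}q^{n(n-1)/2}\le e^{(b+t/2)^2/(2t)}$. It follows that
\[
 H_{JB}\le e^{(b+t/2)^2/(2t)}\prod_{k\ge0}(1+wq^k)^l.
\]
Taking logarithms and letting $t$ tend to zero, we get
\[
 \frac{\pi^2}6\gamma(JB)
 \le\frac{b^2}2+l\int_0^\infty\log(1+we^{-s})\,ds
 =\frac{b^2}2+l\sum_{k\ge1}\frac{(-1)^{k-1}w^k}{k^2}.
\]
If $l\le3$, take $w=1/2$. The right-hand side is then at most
\[
 \frac{\log^22}2+3\Bigl(\frac12-\frac1{16}+\frac1{72}\Bigr)<1.6<\frac{\pi^2}6.
\]
In general, take $w=1/(m-1)$ and bound the alternating series by $w$.
\end{proof}

\begin{note}
Removing repeated indices by means of (\ref{E:current}), after filtering by
the number of factors, is the spanning set argument of Gaberdiel and Neitzke
\cite{GN}, in the commutative form given to it by Matsuo, Nagatomo and
Tsuchiya \cite[Section 8]{MNT}. For $\CC[y]/(y^m)$ it goes back to Levi
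\cite{Le}. Describing the dual space by polynomials which vanish on diagonals
is the method of Feigin and Stoyanovsky \cite{FS}.
\end{note}

\section{The associated variety}

\subsection{A lower bound for every component}

Let $Y$ be an irreducible component of $X$ and let $\pp\subset R$ be its
prime ideal. Recall that $m(Y)$ is the length of $R_\pp$ and that $e(Y)$ is
the least number of generators of $\pp R_\pp$. The scheme $\tilde X$ is
generically reduced along $Y$ if and only if $m(Y)=1$.

\begin{lemma}\label{L:slice}
There are a point $x\in Y$ and a local algebra $B$ of dimension at most
$m(Y)$, with maximal ideal generated by $e(Y)$ elements, such that
\[
 \gamma(S(x))\le\dim Y+\gamma(JB).
\]
\end{lemma}
\begin{proof}
Take a finite filtration of the $R$-module $R$ whose quotients have the form
$R/\pp'$ with $\pp'$ prime. The prime $\pp$ occurs $m(Y)$ times. No other
$\pp'$ is contained in $\pp$, since $\pp$ is minimal. Hence, for a general
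point $x\in Y$, the local ring $R_x$ has a filtration with $m(Y)$ quotients,
each isomorphic to $R_x/\pp R_x$. We may also assume that $Y$ is smooth at
$x$ and that $\pp R_x$ has $e(Y)$ generators.

Put $d=\dim Y$, and choose $u^1,\ldots,u^d\in\mm_x$ which give a regular
system of parameters of $R_x/\pp R_x$. Then $B=R_x/(u^1,\ldots,u^d)$ has
dimension at most $m(Y)$, and its maximal ideal is the image of $\pp R_x$.

The derivation $\partial$ extends to the localization $S\otimes_RR_x$. The
quotient of this localization by all $\partial^ku^i$ with $k\ge0$ is a
differential algebra generated by $B$, and hence a graded quotient of $JB$.
Therefore the quotient of $S(x)$ by all $\partial^ku^i$ with $k\ge1$ is a
graded quotient of $JB$ as well. Lifts of a homogeneous basis of it generate
$S(x)$ as a module over the polynomial algebra in these $\partial^ku^i$. Thus
\[
 H_{S(x)}\le H_{JB}\prod_{k\ge1}(1-q^k)^{-d}.\qedhere
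\]
\end{proof}

\begin{theorem}\label{T:lower}
Let $V$ be simple, let $Y$ be an irreducible component of $X$, and put
$m=m(Y)$ and $e=e(Y)$.
\begin{enumerate}[\rm(1)]
\item If $m=1$, then $\dim Y\ge\gamma(V)$.
\item If $m\le4$ or $e\le1$, then $\dim Y>\gamma(V)-1$.
\item If $m\ge2$, then
\[
 \dim Y\ge\gamma(V)-\min\Bigl\{e\Bigl(1-\frac1m\Bigr),\
 \frac3{\pi^2}\bigl(\log^2(m-1)+2\bigr)\Bigr\}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{T:fibre} and Lemma \ref{L:slice} give
$\gamma(V)\le\dim Y+\gamma(JB)$. Apply Propositions \ref{P:emb} and
\ref{P:length}.
\end{proof}

\subsection{An upper bound for the dimension}

There is a canonical surjection $JR\to S$. The algebra $V$ is called {\it
classically free\/} if it is injective (\cite{EH}). Condition (a) of the
Introduction says that every element of its kernel is nilpotent.

\begin{proposition}\label{P:a}
Condition {\rm(a)} implies $\dim X\le\gamma(V)$.
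\end{proposition}
\begin{proof}
Let $x$ be a smooth point of $X$ on a component of dimension $d=\dim X$. The
arcs of $X$ centred at $x$ form the spectrum of a polynomial algebra $P$ with
$d$ generators in each positive degree. The surjection $JR\to P$ kills
$\mm_x$ and all nilpotent elements. By (a), it factors through $S(x)$. Hence
$d\le\gamma(S(x))\le\gamma(V)$ by Proposition \ref{P:easy}.
\end{proof}

We turn to condition (b). The {\it Hamiltonian vectors\/} at $x$ are the
tangent vectors $\bar u\mapsto x(\{\bar v,\bar u\})$ with $v\in V$. If $V$ has
a conformal vector, with Virasoro operators $L_j$, the {\it Euler vector\/}
is $\bar u\mapsto x(L_0u)$. Without a conformal vector, condition (b) is to
be read with Hamiltonian vectors alone.

\begin{lemma}\label{L:der}
Let $j\ge1$, and let $D$ be $v_{(j)}$ or $L_j$. Then $D$ induces a derivation
of $S$ of degree $-j$. It kills $u_k$ for $k<j$, and it sends $u_j$ to
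$\{\bar v,\bar u\}$ or to $(j+1)\overline{L_0u}$, respectively.
\end{lemma}
\begin{proof}
We have $D\vac=0$. For homogeneous $u$ and $k\ge0$, formula (\ref{E:comm})
gives
\[
 [D,u_{(-1-k)}]=w_{(j-1-k)}+\sum_{s\ge1}w^s_{(j-1-k-s)}
\]
with certain vectors $w^s$, where $w=v_{(0)}u$ in the first case and
$w=(k-j+(j+1)\Delta(u))u$ in the second. By (\ref{E:Li}), every term maps
$F^p$ into $F^{p+k-j}$. Applying $D$ to the vectors which span $F^p$, we
deduce that $DF^p\subset F^{p-j}$.

The terms with $s\ge1$ map $F^p$ into $F^{p+k-j+1}$, and so does the first
term if $k<j$. Hence, on $S$, the commutator of $D$ with the multiplication
by $u_k$ is the multiplication by $w_{k-j}$ if $k\ge j$, and is zero
otherwise. Since the $u_k$ generate $S$, the lemma follows.
\end{proof}

\begin{proposition}\label{P:b}
If the Hamiltonian vectors and the Euler vector at some point $x$ span a space
of dimension $d$, then $d\le\gamma(V)$. In particular, condition {\rm(b)}
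implies $\dim X\le\gamma(V)$.
\end{proposition}
\begin{proof}
Choose linearly independent vectors $\xi_1,\ldots,\xi_d$ among them, and
choose $u^1,\ldots,u^d\in V$ with $\xi_i(\bar u^{i'})=\delta_{ii'}$. Let
$D_{i,j}$ be the derivation of degree $-j$ which Lemma \ref{L:der} attaches to
$\xi_i$. It kills $R$, so it acts on $S(x)$. There $D_{i,j}u^{i'}_k$ is zero
for $k<j$, and is a nonzero constant times $\delta_{ii'}$ for $k=j$. Thus,
for any $n$, the matrix $(D_{i,j}u^{i'}_k)$ with $1\le j,k\le n$ is
invertible over $S(x)$.

Suppose that the $u^i_k$ with $1\le k\le n$ satisfy a nonzero polynomial
relation in $S(x)$, and take one of least degree. It is not constant. Applying
the $D_{i,j}$ and inverting the matrix, we see that all its partial
derivatives are relations, which contradicts minimality. Hence the $u^i_k$
with $k\ge1$ are algebraically independent, and
$d\le\gamma(S(x))\le\gamma(V)$.
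\end{proof}

\begin{note}
Condition (a) was studied by Arakawa and Linshaw \cite{AL}, who proved it for
quasi-lisse vertex algebras. Proposition \ref{P:b} rests on the same
principle, that the singular support is stable under Hamiltonian flows.
Condition (b) holds if $X$ has finitely many symplectic leaves. It also holds
for the closures of Dixmier sheets of rank one, which occur in \cite{AM1}.
\end{note}

\subsection{Equidimensionality}

Theorem \ref{T:lower} and Propositions \ref{P:a} and \ref{P:b} give the main
result of Part II.

\begin{theorem}\label{T:main}
Let $V=\bigoplus_{n\ge0}V_n$ be a simple, finitely strongly generated vertex
algebra with $V_0=\CC\vac$ which satisfies {\rm(a)} or {\rm(b)}. Let $Y$ be an
irreducible component of its associated variety $X$.
\begin{enumerate}[\rm(1)]
\item If $m(Y)\le4$ or $e(Y)\le1$, then
$\dim Y=\dim X=\lfloor\gamma(V)\rfloor$.
\item If $m(Y)=1$, then moreover $\gamma(V)=\dim X$.
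\item If $m(Y)\ge2$, then
\[
 \dim X-\dim Y\le\min\Bigl\{e(Y)-1,\
 \frac3{\pi^2}\bigl(\log^2(m(Y)-1)+2\bigr)\Bigr\}.
\]
\end{enumerate}
In particular, $X$ is equidimensional if each component satisfies
$m(Y)\le4$ or $e(Y)\le1$.
\end{theorem}
\begin{proof}
We have $\dim Y\le\dim X\le\gamma(V)$. In case (1), Theorem \ref{T:lower}
gives $\gamma(V)<\dim Y+1$, and in case (2) it gives $\gamma(V)\le\dim Y$.
Assertion (3) follows from Theorem \ref{T:lower} (3), because the dimensions
are integers and $e(1-1/m)<e$ when $e\ge1$.
\end{proof}

\begin{corollary}
Let $V$ be a simple, finitely strongly generated, classically free vertex
operator algebra of CFT type whose associated scheme is generically reduced.
Then its effective central charge is an integer, and every irreducible
component of its associated variety has this integer as its dimension.
\end{corollary}

\begin{remark}
Simplicity cannot be omitted from Theorem \ref{T:main}. The commutative vertex
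algebra $JB$ with $B=\CC[u,v,w]/(uv,uw)$ is classically free, and its
associated scheme is the reduced union of a plane and a line.
\end{remark}

\begin{remark}
Growth alone cannot remove the restriction on the nilpotent directions. The
Heisenberg vertex algebra of rank one and a positive definite even lattice
vertex algebra of rank one both have $\gamma=1$, while their associated
varieties are a line and a point. Under (a) or (b), what remains of the
conjecture is to show that the nilpotent directions along a component cannot
replace a whole dimension in this way.
\end{remark}

\end{document}
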